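\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Moeb}{Moeb}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Smp}{Sp}
\newcommand{\Sy}[1]{\mathcal{S}_{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\one}{\mathbf{1}}

\title[Weingarten bounds via a maximum principle]
{Uniform bounds for Weingarten functions via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weingarten functions govern polynomial integrals over the classical compact
groups. Collins and Matsumoto compared these functions with their leading
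terms, uniformly in the degree $k$, and Nissim later reached the optimal power
of $k$. Both proofs count paths in a graph of permutations. We give a short
proof without paths. It applies a maximum principle to the orthogonality
relation, with the sum of the squared cycle lengths as test function. We obtain
(i) the full unitary theorem of Collins and Matsumoto, with $8k^3$ in place of
$6k^{7/2}$, and (ii) its orthogonal and symplectic counterparts, also in a
stronger form.
\end{abstract}

\maketitle

\section{Introduction}

Let $(u_{ij})$ be a Haar distributed element of the unitary group $\U(d)$.
The expectation of a product of $k$ entries and $k$ conjugated entries is a sum
of values of the \emph{Weingarten function} $\Wg^{\U}(\cdot,d)$ on the
symmetric group $\Sy{k}$. The precise formula is recalled in
section~\ref{sec:calculus}.

The study of this function for large $d$ began with Weingarten
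\cite{weingarten} and Samuel \cite{samuel}. If $\sigma\in\Sy{k}$ has cycle
lengths $\lambda_1,\dots,\lambda_\ell$, write
\[
|\sigma|=k-\ell,\qquad
\Moeb(\sigma)=(-1)^{|\sigma|}\prod_{i=1}^{\ell}c_{\lambda_i},\qquad
c_n=\frac1n\binom{2n-2}{n-1},
\]
so that $c_n$ is the Catalan number $\mathrm{Cat}(n-1)$. For fixed $\sigma$,
the leading term of $\Wg^{\U}(\sigma,d)$ is $d^{-k-|\sigma|}\Moeb(\sigma)$
\cite{collins}.

In quantum information theory and in norm estimates for random matrices, $k$
has to grow with $d$; see for instance \cite{bordenave-collins}. After earlier
bounds in \cite{CGGPG,montanaro}, Collins and Matsumoto obtained the following
result.

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{thm:CM}
Let $\sigma\in\Sy{k}$. Then
\[
\frac{1}{1-\frac{k-1}{d^2}}\le
\frac{d^{k+|\sigma|}\Wg^{\U}(\sigma,d)}{\Moeb(\sigma)}
\le\frac{1}{1-\frac{6k^{7/2}}{d^2}},
\]
where the left estimate holds for $d\ge k$ and the right one for
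$d>\sqrt6\,k^{7/4}$.
\end{theorem}

Their proof expands $\Wg^{\U}$ as an infinite sum over paths in a graph, takes
the number of shortest paths from \cite{matsumoto-novak}, splits each longer
path at its first wrong step, and controls that step by Stirling's formula.
They conjectured that the exponent $7/2$ can be lowered to $3$. Nissim
\cite{nissim} proved this, with $6\sqrt8\cdot10^6\,k^3$ in place of $6k^{7/2}$.
He keeps the path expansion and adds the analysis of a Markov process which
samples a uniform shortest path.

The aim of this note is a simpler proof, whose only inputs are the integration
formula and the generating function of the Catalan numbers. It gives
Theorem~\ref{thm:CM} and Nissim's improvement together, with $8k^3$ in place of
$6k^{7/2}$.

Here is the idea. The ratio $R$ in Theorem~\ref{thm:CM} solves a finite linear
system $R-PR=d^{-2}JR$, where $P$ averages over the ways of cutting a cycle and
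$J$ sums over the ways of joining it to another one. If this cycle has length
$a$, the total weight of the joins is at most $k\cdot 4^a/c_a$. On the other
hand, $P$ lowers the sum of the squared cycle lengths by at least
$\frac18\cdot4^a/c_a$. The same quotient occurs twice, so it never has to be
estimated. As the sum of squares is at most $k^2$, a maximum principle gives
$\max R\le 1+8k^3d^{-2}\max R$.

Several ingredients are borrowed. The orthogonality relations go back to
\cite{weingarten,samuel}, and we derive them as in \cite{CM}. The weights of
$P$ are the splitting probabilities of Nissim's process. Nissim also works
directly with the relation, to obtain a logarithmic estimate in a larger range
of $k$. Bounding the cost accumulated by a Markov chain through a test function
is the classical Lyapunov method \cite{foster}. What we add is the choice of
test function, and the observation that it makes the path expansion
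unnecessary.

Section~\ref{sec:unitary} sets up the linear system, and
section~\ref{sec:bounds} proves Theorem~\ref{thm:CM}.
Section~\ref{sec:orthogonal} carries the argument over to the orthogonal and
symplectic groups.

\section{Unitary groups}\label{sec:unitary}

\subsection{Weingarten calculus}\label{sec:calculus}

Fix integers $d\ge k\ge1$, and let $\mu$ be the Haar probability measure. For
$0\le n\le k$ and $\sigma\in\Sy{n}$, put
\begin{equation}\label{eq:def}
\Wg^{\U}(\sigma,d)=\int_{\U(d)}\prod_{r=1}^n
u_{rr}\,\overline{u_{\sigma(r)r}}\,d\mu .
\end{equation}
We abbreviate this to $\Wg(\sigma)$. It equals $1$ when $n=0$. It depends only
on the cycle type of $\sigma$, because $\mu$ is invariant under conjugation by
permutation matrices.

\begin{lemma}[\cite{collins}]\label{lem:formula}
For any indices in $\{1,\dots,d\}$,
\[
\int_{\U(d)}\prod_{r=1}^n u_{i_rj_r}\,\overline{u_{i'_rj'_r}}\,d\mu
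=\sum_{\pi,\tau}\Wg(\pi\tau^{-1}),
\]
where the sum is over the $\pi,\tau\in\Sy{n}$ such that $i_{\pi(r)}=i'_r$ and
$j_{\tau(r)}=j'_r$ for every $r$.
\end{lemma}

\subsection{Orthogonality relations}\label{sec:relations}

Let $\Lambda$ be the finite set of all partitions of $0,1,\dots,k$. For
$\lambda\in\Lambda$ and a permutation $\sigma$ of cycle type $\lambda$, set
\[
L_d(\lambda)=\prod_i(-1)^{\lambda_i-1}c_{\lambda_i}\,d^{\,1-2\lambda_i},
\qquad
R(\lambda)=\frac{\Wg(\sigma)}{L_d(\lambda)} .
\]
Thus $R(\emptyset)=1$, and for $\lambda\vdash k$ the number $R(\lambda)$ is the
ratio in Theorem~\ref{thm:CM}.

We always write a nonempty partition as $\lambda=(a,\nu)$, where $a$ is its
\emph{largest} part. For $f:\Lambda\to\mathbb{R}$, define
\begin{align*}
Pf(\lambda)&=
\begin{cases}
f(\nu)&\text{if $a=1$},\\[2pt]
\displaystyle\sum_{p+q=a}\frac{c_pc_q}{c_a}\,f(p,q,\nu)&\text{if $a\ge2$},
\end{cases}\\
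Jf(\lambda)&=\sum_{b\in\nu}\frac{b\,c_{a+b}}{c_ac_b}\,f(a+b,\nu\setminus b),\\
Df(\lambda)&=f(\lambda)-Pf(\lambda).
\end{align*}
Here $(p,q)$ runs over ordered pairs of positive integers, $b$ runs over the
parts of $\nu$ with multiplicity, and the arguments of $f$ are reordered as
needed. Relations involving $P$, $J$ or $D$ are understood to hold on
$\Lambda\setminus\{\emptyset\}$.

\begin{proposition}\label{prop:relation}
Let $\sigma\in\Sy{n}$ with $1\le n\le k$. If $\sigma$ fixes $n$, denote its
restriction to $\{1,\dots,n-1\}$ by $\sigma^{\downarrow}$. Then
\begin{equation}\label{eq:orth}
d\Wg(\sigma)+\sum_{i=1}^{n-1}\Wg(\sigma\cdot(i,n))
=\delta_{\sigma(n),n}\Wg(\sigma^{\downarrow}).
\end{equation}
Consequently,
\begin{equation}\label{eq:R}
DR=d^{-2}JR .
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{eq:def}, replace the last factor by
$u_{ni}\overline{u_{\sigma(n)i}}$ and sum over $i=1,\dots,d$. The rows of a
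unitary matrix are orthonormal, so the result is the right side of
\eqref{eq:orth}. By Lemma~\ref{lem:formula}, the $i$-th integral is
$\Wg(\sigma)$ for $i\ge n$ and $\Wg(\sigma)+\Wg(\sigma\cdot(i,n))$ for $i<n$.
This proves \eqref{eq:orth}.

Now take $\sigma$ of type $\lambda=(a,\nu)$, with $n$ in a cycle of length $a$.
As $i$ runs over the other points of that cycle, $(i,n)$ cuts it into lengths
$(p,q)$, once for each pair with $p+q=a$. If $i$ is one of the $b$ points of
another cycle, $(i,n)$ joins the two cycles. Divide \eqref{eq:orth} by
$dL_d(\lambda)$. Since
\[
\frac{L_d(p,q,\nu)}{dL_d(\lambda)}=-\frac{c_pc_q}{c_a},\qquad
\frac{L_d(a+b,\nu\setminus b)}{dL_d(\lambda)}=-\frac{c_{a+b}}{d^2c_ac_b},
\]
and $L_d(\nu)=dL_d(\lambda)$ when $a=1$, we obtain \eqref{eq:R}.
\end{proof}

\begin{example}
For $k=2$, the system \eqref{eq:R} reads $R(1)=1$, $R(2)=R(1,1)$ and
$R(1,1)=R(1)+d^{-2}R(2)$. Hence $R(2)=R(1,1)=(1-d^{-2})^{-1}$.
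\end{example}

\section{Uniform bounds for unitary Weingarten functions}\label{sec:bounds}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\lambda\vdash k$. Then
\[
\prod_{j=1}^{k-1}\frac{1}{1-\frac{j}{d^2}}\le R(\lambda)\le
\frac{1}{1-\frac{8k^3}{d^2}},
\]
where the left estimate holds for $d\ge k$ and the right one for $d^2>8k^3$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:CM}]
For $k=1$ the ratio equals $1$. For $k\ge2$, the product is at least its last
factor, and $8k^3\le6k^{7/2}$ because $8\le6\sqrt2$.
\end{proof}

\subsection{Comments}

\begin{enumerate}
\item As noted in \cite{CM,nissim}, the exponent $3$ cannot be lowered, because
a full cycle has $R(k)=\prod_{j<k}(1-j^2/d^2)^{-1}$.
\item The size of the constant matters in the deduction above. The bound of
\cite{nissim} is as strong as the right estimate of Theorem~\ref{thm:CM} only
when $k\ge8\cdot10^{12}$.
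\end{enumerate}

\subsection{The proof of Theorem~\ref{thm:main}}

\subsubsection{Identities for Catalan numbers}

The series
\[
C(x)=\sum_{n\ge1}c_nx^n=\frac{1-\sqrt{1-4x}}{2}
\]
satisfies $C^2=C-x$ and $(xC')^2=x^2/(1-4x)$. Therefore, for $a\ge2$,
\begin{equation}\label{eq:catalan}
\sum_{p+q=a}c_pc_q=c_a,\qquad \sum_{p+q=a}pq\,c_pc_q=4^{a-2}.
\end{equation}
By the first identity, $Pf(\lambda)$ is an average of values of $f$. In
particular $D\one=0$, where $\one$ is the constant function $1$.

\subsubsection{The left estimate}\label{sec:left}

We first check that $R\ge0$. For $V(\sigma)=(-1)^{|\sigma|}\Wg(\sigma)$,
relation \eqref{eq:orth} becomes
\[
dV(\sigma)=\sum_{i=1}^{n-1}V(\sigma\cdot(i,n))
+\delta_{\sigma(n),n}V(\sigma^{\downarrow}).
\]
If $V\ge0$ on $\Sy{n-1}$, then the minimum $v$ of $V$ on $\Sy{n}$ satisfies
$dv\ge(n-1)v$, and so $v\ge0$ because $d\ge n$. As $V=1$ on $\Sy{0}$, induction
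gives $V\ge0$, that is, $R\ge0$.

Now \eqref{eq:R} shows that $R\ge PR$. If $\lambda\vdash n$ and
$\lambda\ne(1^n)$, then $PR(\lambda)$ is an average over partitions of $n$ with
one more part, and on one of them $R$ is at most $R(\lambda)$. Repeating this
step gives $R(\lambda)\ge R(1^n)$. For $2\le n\le k$, equation \eqref{eq:R} at
$(1^n)$ then yields
\[
R(1^n)-R(1^{n-1})=\frac{n-1}{d^2}R(2,1^{n-2})\ge\frac{n-1}{d^2}R(1^n).
\]
Since $R(1)=1$, we conclude that
$R(\lambda)\ge R(1^k)\ge\prod_{j<k}(1-j/d^2)^{-1}$ for $\lambda\vdash k$.

\subsubsection{The right estimate}\label{sec:right}

Our test function is
\[
\Phi(\lambda)=\sum_i\lambda_i^2 .
\]
It vanishes at $\emptyset$ and is at most $k^2$ on $\Lambda$.

\begin{lemma}[Maximum principle]\label{lem:max}
If $f(\emptyset)\le g(\emptyset)$ and $Df\le Dg$, then $f\le g$ on $\Lambda$.
\end{lemma}

\begin{proof}
The function $h=f-g$ satisfies $h(\emptyset)\le0$ and $h\le Ph$. Since
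$Ph(\lambda)$ is an average over partitions with smaller $\Phi$, induction on
$\Phi(\lambda)$ gives $h(\lambda)\le0$.
\end{proof}

\begin{lemma}\label{lem:key}
We have $J\one\le8k\,D\Phi$.
\end{lemma}

\begin{proof}
From $c_{n+1}/c_n=(4n-2)/(n+1)<4$ we get $c_{a+b}\le4^ac_b$, whence
\[
J\one(\lambda)\le\frac{4^a}{c_a}\sum_{b\in\nu}b\le k\,\frac{4^a}{c_a}.
\]
If $a=1$, this is $4k$, while $D\Phi(\lambda)=1$. If $a\ge2$, cutting $a$ into
$(p,q)$ lowers $\Phi$ by $2pq$, so that by \eqref{eq:catalan}
\[
D\Phi(\lambda)=\sum_{p+q=a}\frac{c_pc_q}{c_a}\,2pq=\frac18\cdot\frac{4^a}{c_a}.
\qedhere
\]
\end{proof}

Let $M=\max_\Lambda R$, and note that $M\ge R(\emptyset)=1$. The coefficients
of $J$ are nonnegative, so \eqref{eq:R} and Lemma~\ref{lem:key} give
\[
DR\le\frac{M}{d^2}\,J\one\le D\Bigl(\one+\frac{8kM}{d^2}\,\Phi\Bigr).
\]
By Lemma~\ref{lem:max}, $R\le\one+8kMd^{-2}\Phi$. Taking the maximum, we find
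\[
M\le1+\frac{8k^3}{d^2}\,M,
\]
which is the right estimate when $d^2>8k^3$. Theorems~\ref{thm:main}
and~\ref{thm:CM} are proved. \qed

\begin{remark}
The same argument bounds the path counts of \cite[Theorem~3.1]{CM}. Divided by
$|\Moeb(\sigma)|$, they are the coefficients of the expansion
$R=\sum_{g\ge0}R_g\,d^{-2g}$. Comparing coefficients in \eqref{eq:R}, we have
$R_0=\one$ and, for $g\ge1$, $DR_g=JR_{g-1}$ with $R_g(\emptyset)=0$. The two
lemmas give $0\le R_g\le(8k^3)^g$ by induction. For $\lambda\vdash k$ and
$k\ge2$, the argument of section~\ref{sec:left} gives
$R_g(\lambda)\ge R_g(1^k)\ge(k-1)R_{g-1}(2,1^{k-2})$, and hence
$R_g(\lambda)\ge(k-1)^g$.
\end{remark}

\section{Orthogonal groups}\label{sec:orthogonal}

We keep $\Lambda$, $L_d$, $P$, $J$, $D$ and $\Phi$. The linear system acquires
one new term, which is handled by a second test function.

\subsection{Weingarten calculus}

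Let $d\ge2k$ and $n\le k$, and let $\mf{m},\mf{n}$ be pairings of
$\{1,\dots,2n\}$. Number the pairs of each from $1$ to $n$. Let $i_r$ and $j_r$
be the numbers of the pairs containing $r$ in $\mf{m}$ and in $\mf{n}$
respectively, and put
\begin{equation}\label{eq:defO}
\Wg^{\Ort}(\mf{m},\mf{n},d)=\int_{\Ort(d)}\prod_{r=1}^{2n}u_{i_rj_r}\,d\mu .
\end{equation}
The multigraph $\mf{m}\cup\mf{n}$ consists of loops of lengths
$2\lambda_1,2\lambda_2,\dots$, and $\lambda\vdash n$ is called the \emph{coset
type}. Permuting rows, columns and factors shows that \eqref{eq:defO} depends
only on $\lambda$ and $d$, so we denote it by $\Wg^{\Ort}(\lambda,d)$.

\begin{lemma}[\cite{collins-sniady}]\label{lem:formulaO}
For arbitrary indices $i_r,j_r\in\{1,\dots,d\}$, the integral in
\eqref{eq:defO} equals $\sum\Wg^{\Ort}(\mf{m}',\mf{n}',d)$. The sum is over the
pairings such that $r\mapsto i_r$ is constant on each pair of $\mf{m}'$ and
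$r\mapsto j_r$ is constant on each pair of $\mf{n}'$. Moreover,
$\Wg^{\Ort}(\lambda,d)$ is a rational function of $d$.
\end{lemma}

\subsection{Orthogonality relations}

Put $R_z(\lambda)=\Wg^{\Ort}(\lambda,z)/L_z(\lambda)$.

\begin{proposition}
As rational functions of $z$, we have $R_z(\emptyset)=1$ and
\begin{equation}\label{eq:RO}
DR_z(\lambda)=-\frac{a-1}{z}\,R_z(\lambda)+\frac{2}{z^2}\,JR_z(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat integers $z=d\ge2k$. Write $W=\Wg^{\Ort}(\cdot,d)$. Take
$\mf{m},\mf{n}$ of coset type $\lambda=(a,\nu)$, with the $n$-th pair of
$\mf{n}$ on a loop of length $2a$. In \eqref{eq:defO}, replace both occurrences
of the column index $n$ by $i$, and sum over $i=1,\dots,d$. The rows are
orthonormal, and this pair belongs to $\mf{m}$ exactly when $a=1$. The result
is therefore $\delta_{a,1}W(\nu)$.

By Lemma~\ref{lem:formulaO}, each $i$ contributes $W(\lambda)$, and each $i<n$
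contributes two more terms. They come from the two other ways to pair the four
points in the $i$-th and $n$-th pairs of $\mf{n}$. If these pairs lie on
different loops, both ways join the loops. If they lie on the same loop, one
way preserves the coset type and the other cuts the loop, each $(p,q)$ with
$p+q=a$ arising once as $i$ varies. Thus
\begin{multline*}
(d+a-1)W(\lambda)+\sum_{p+q=a}W(p,q,\nu)\\
+2\sum_{b\in\nu}b\,W(a+b,\nu\setminus b)=\delta_{a,1}W(\nu).
\end{multline*}
Divide by $dL_d(\lambda)$, as in Proposition~\ref{prop:relation}.
\end{proof}

\subsection{Symplectic groups}

Let $\Smp(d)\subset\U(2d)$ be the compact symplectic group, with $d\ge k$. For
$\lambda\in\Lambda$, the rational function $\Wg^{\Ort}(\lambda,z)$ is regular
at $z=-2d$, and the Weingarten function of $\Smp(d)$ at pairings of coset type
$\lambda$ is $\pm\Wg^{\Ort}(\lambda,-2d)$; see \cite{collins-stolz,matsumoto}.
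This description is also the one used in \cite{CM}. Hence
\[
\frac{(2d)^{2k-\ell}\,|\Wg^{\Smp}(\lambda,d)|}{\prod_ic_{\lambda_i}}
=|R_{-2d}(\lambda)|
\]
for every $\lambda\vdash k$ with $\ell$ parts.

\subsection{Uniform bounds}

\begin{theorem}\label{thm:OSp}
Let $\lambda\vdash k$. For $d\ge6k^{3/2}$,
\begin{equation}\label{eq:Sp}
\prod_{j=1}^{k-1}\frac{1}{1-\frac{j}{2d^2}}\le R_{-2d}(\lambda)
\le1+\frac{3k^{3/2}}{d}.
\end{equation}
For $d\ge12k^{3/2}$,
\begin{equation}\label{eq:O}
1-\frac{6k^{3/2}}{d}\le R_d(\lambda)\le\frac{1}{1-\frac{16k^3}{d^2}}.
\end{equation}
\end{theorem}

This contains Theorems~4.10 and~4.11 of \cite{CM}. The first of them places
$|R_{-2d}(\lambda)|$ between $(1-\frac{k-1}{2d^2})^{-1}$ and
$(1-6k^{7/2}/d)^{-1}$ for $d>6k^{7/2}$, which is immediate from \eqref{eq:Sp}.
The second places $R_d(\lambda)$ between $(1-2t)/(1-t^2)$ and $1/(1-t^2)$ for
$t=12k^{7/2}/d<1$. It follows from \eqref{eq:O}, because
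$(1-2t)/(1-t^2)\le1-t$. Upper bounds at the scale $k^{3/2}/d$ were obtained
earlier in \cite{nissim}, with constants of order $10^6$.

\subsection{Proof of Theorem~\ref{thm:OSp}}

\begin{lemma}\label{lem:Psi}
The function $\Psi(\lambda)=\sum_i4^{\lambda_i-1}/c_{\lambda_i}$ satisfies
$D\Psi(\lambda)=a$, and $\Psi\le2k^{3/2}$ on $\Lambda$.
\end{lemma}

\begin{proof}
We have $c_aD\Psi(\lambda)=4^{a-1}-2\sum_{p+q=a}4^{p-1}c_q$, also when $a=1$.
This is the coefficient of $x^a$ in
\[
\frac{x}{1-4x}\,(1-2C)=\frac{x}{\sqrt{1-4x}}=xC',
\]
so it equals $ac_a$. The standard inequality $\binom{2m}{m}\ge4^m/(2\sqrt m)$
for $m\ge1$ gives $4^{n-1}/c_n\le2n^{3/2}$ for $n\ge2$, and the case $n=1$ is
clear. Finally, $\sum_i\lambda_i^{3/2}\le k^{3/2}$.
\end{proof}

Take $z=-2d$ for \eqref{eq:Sp} and $z=d$ for \eqref{eq:O}. In both cases
$\varepsilon=k^{3/2}/|z|$ is at most $1/12$. Let $M=\max_\Lambda|R_z|$. By
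\eqref{eq:RO} and Lemmas~\ref{lem:key} and~\ref{lem:Psi},
\[
|DR_z|\le M\,D\Bigl(\frac{\Psi}{|z|}+\frac{16k\,\Phi}{z^2}\Bigr).
\]
Lemma~\ref{lem:max}, applied to $\pm(R_z-\one)$, gives
\[
|R_z-\one|\le M(2\varepsilon+16\varepsilon^2)\le4\varepsilon M.
\]
Hence $M\le1+M/3$, so $M\le3/2$ and $|R_z-\one|\le6\varepsilon\le1/2$. This
proves the right half of \eqref{eq:Sp} and the left half of \eqref{eq:O}. It
also shows that $R_z>0$, which determines the sign of the first term on the
right of \eqref{eq:RO}.

For $z=d$ we get $DR_d\le2d^{-2}JR_d$. The argument of
section~\ref{sec:right}, with $2d^{-2}$ in place of $d^{-2}$, gives the right
half of \eqref{eq:O}.

For $z=-2d$ we get $DR_z\ge(2d^2)^{-1}JR_z\ge0$. As in
section~\ref{sec:left}, the minimum of $R_z$ over the partitions of $n$ is then
attained at $(1^n)$, and
\[
R_z(1^n)-R_z(1^{n-1})\ge\frac{n-1}{2d^2}\,R_z(1^n).
\]
Since $R_z(1)=1$, the left half of \eqref{eq:Sp} follows. \qed

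\end{document}
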